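\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\begin{document}

\title[On local Hamiltonian structures]{On local Hamiltonian structures of the Mikhailov--Novikov--Wang system and of the Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all rational recursion operators of the two-component fifth-order Mikhailov--Novikov--Wang system and deduce that, up to a constant factor, it has just one local Hamiltonian structure, as conjectured by Voj\v{c}\'ak. We then determine the local Hamiltonian structures of the Drinfeld--Sokolov hierarchy attached to any vertex of any affine Dynkin diagram. There are two independent ones if the diagram is untwisted and the vertex is special, and only one otherwise. For operators of finite order this solves a problem of Dubrovin, Liu and Zhang.
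\end{abstract}

\maketitle

Among the integrable systems discovered by Mikhailov, Novikov and Wang \cite{MNW} is
\begin{equation}\label{sys}
\begin{aligned}
u_t={}&-\tfrac53u_5-10vv_3-15v_1v_2+10uu_3+25u_1u_2-6v^2v_1+6v^2u_1\\
&+12uvv_1-12u^2u_1,\\
v_t={}&15v_5+30v_1v_2-30uv_3-45u_1v_2-35u_2v_1-10vu_3-6v^2v_1\\
&+6v^2u_1+12u^2v_1+12uvu_1,
\end{aligned}
\end{equation}
where numerical subscripts count $x$-derivatives. Write $D$ for the total $x$-derivative. Voj\v{c}\'ak \cite{V} proved that \eqref{sys} has the Hamiltonian operator
\[
\cP=\begin{pmatrix} D^3-\frac65uD-\frac35u_1 & -\frac65vD-\frac35v_1\\[2pt] -\frac65vD-\frac35v_1 & 3D^3-(\frac{18}5u+\frac{12}5v)D-\frac95u_1-\frac65v_1\end{pmatrix},
\]
the symplectic operator
\begin{multline*}
\cS=\begin{pmatrix}-D^3+6uD+3u_1 & -6vD+3v_1\\[2pt] -6vD-9v_1 & 9D^3-(\frac{54}5u-\frac{36}5v)D-\frac{27}5u_1+\frac{18}5v_1\end{pmatrix}\\
+\tfrac65\bigl(\gamma_1D^{-1}\gamma_2^T+\gamma_2D^{-1}\gamma_1^T\bigr),
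\end{multline*}
where $\gamma_1=(1,0)^T$ and $\gamma_2=(u_2-\frac{12}5u^2+\frac65v^2,\,-3v_2+\frac{12}5uv-\frac65v^2)^T$, and the hereditary recursion operator $\cR=-\cP\cS$. (Our sign is chosen to agree with the entries of $\cR$ printed in \cite{V}.) He obtained the compatible Hamiltonian operators $\cR^k\cP$, $k\geq0$, and conjectured that $\cP$ is the only local Hamiltonian structure of \eqref{sys}.

Uniqueness statements of this kind are known for some individual equations, such as a coupled KdV--mKdV system \cite{KKV} and the Sawada--Kotera and Kaup--Kupershmidt equations \cite{DLZ,LWZ}. The last two are the Drinfeld--Sokolov equations \cite{DS} of type $A_2^{(2)}$. Dubrovin, Liu and Zhang \cite[Section 9]{DLZ} posed the problem of proving that no Drinfeld--Sokolov hierarchy of twisted type has a local bi-Hamiltonian structure, but the method of \cite{LWZ} is confined to scalar equations. Two-component fifth-order systems were recently classified in \cite{MNW2}, where the S-integrable ones are related to the hierarchies of types $G_2^{(1)}$ and $D_4^{(3)}$, so it is natural to consider the two questions together.

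In this paper we prove the conjecture of \cite{V} and find the local Hamiltonian structures of all Drinfeld--Sokolov hierarchies. To this end we classify rational recursion operators. We use the symbolic representation of formal recursion operators \cite{MN,SW}. The new ingredient is a restriction on the poles of the symbol of a rational operator (Lemma~\ref{poles}), which reduces the classification to a computation with quadratic terms.

Let $w_t=F$ be an evolution system for $w=(w^1,\dots,w^n)^T$. Denote by $\ell_F$ the Fr\'echet derivative of $F$ and by $\partial_F$ the associated evolutionary derivation. An \emph{operator} is a matrix formal series $X=\sum_{p\le p_0}X_pD^p$. Its coefficients are smooth functions of $x$ and of finitely many $w^i_s$ on a connected domain. We call $\Phi$, $B$ and $J$ a \emph{recursion}, a \emph{Noether} and an \emph{inverse Noether} operator, respectively, if
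\[
\partial_F\Phi=[\ell_F,\Phi],\qquad \partial_FB=\ell_FB+B\ell_F^*,\qquad \partial_FJ=-\ell_F^*J-J\ell_F .
\]
For a hierarchy we require these equations for all its flows. Hamiltonian structures are Noether operators and symplectic structures are inverse Noether operators, cf.\ \cite{O}.

Let $\A$ be the algebra of complex polynomials in the $w^i_s$, and let $X_-$ be the part of $X$ with negative powers of $D$. The operator $X$ is \emph{local} if $X_-=0$. It is \emph{weakly nonlocal} \cite{MaN} if $X_-$ is a finite sum $\sum a_iD^{-1}b_i^T$ with $a_i,b_i\in\A^n$. It is \emph{rational} if $bX$ is local for some nonzero scalar differential operator $b$. Rational operators over $\A$ form a ring. This ring contains the weakly nonlocal operators over $\A$ and is closed under taking inverses whenever they exist as operators over $\A$ \cite{CDK}.

\begin{theorem}\label{t1}
The rational recursion, Noether and inverse Noether operators of \eqref{sys} are precisely
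\[
f(\cR),\qquad f(\cR)\cP,\qquad \cS f(\cR),
\]
respectively, where $f$ is a rational function with constant coefficients. Each of these is weakly nonlocal if and only if $f$ is a polynomial. The first two are local if and only if $f$ is constant, and the third is local if and only if $f=0$.

In particular, every local Hamiltonian structure of \eqref{sys} is a constant multiple of $\cP$, and every weakly nonlocal one is a linear combination of the $\cR^k\cP$, $k\geq 0$.
\end{theorem}

To state the second result we recall some facts from \cite[Sections 5, 6]{DS} and \cite[Proposition 14.3]{K}. Consider an affine Dynkin diagram $X_N^{(r)}$ with $n+1$ vertices, and let $\g$ be the simple Lie algebra of type $X_N$. Let $\sigma$ be the corresponding Coxeter automorphism, $h$ its order, $\zeta=e^{2\pi i/h}$, and $\g_j$ the eigenspace of $\sigma$ with eigenvalue $\zeta^j$. The subalgebra $\h=\g_0$ is abelian of dimension $n$, and $\g$ has canonical generators $e_i^\pm\in\g_{\pm1}$, $i=0,\dots,n$. The centralizer $\ft$ of $\Lambda=\sum e_i^+$ is a $\sigma$-invariant Cartan subalgebra, and $\ft\cap\h=0$. Transposes and adjoints are taken with respect to the Killing form.

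Let $L=D+q-z\Lambda$, where the dependent variable $q$ takes values in $\h$. Give $q$, $D$ and $z$ weight one. There is a weight-zero series $U=\sum_{i\ge1}U_iz^{-i}$, $U_i\in\A\otimes\g_{-i}$, such that
\begin{equation}\label{dress}
e^{-\ad U}L=D-z\Lambda+\theta,\qquad\theta\in(\A\otimes\ft)[[z^{-1}]].
\end{equation}
For $m\ge1$ and $\tau\in\ft\cap\g_m$, the series $V^\tau=e^{\ad U}\tau=\sum_{i\geq0} V_i^\tau z^{-i}$ commutes with $L$, and $V_i^\tau\in\A\otimes\g_{m-i}$. The \emph{modified hierarchy} consists of the commuting flows
\[
q_t=F_{m,\tau}:=-DV_m^\tau,
\]
which are Hamiltonian with respect to $D$.

Now choose a vertex $c$. The $e_i^\pm$ with $i\ne c$ generate a semisimple subalgebra $\m\subset\g$ with Cartan subalgebra $\h$. Put $e=\sum_{i\neq c}e_i^+$. Under the principal $\mathfrak{sl}_2$ containing $e$, the algebra $\m$ splits into $n$ irreducible modules, of dimensions $2d_a-1$ and with lowest weight vectors $y_a$. A gauge transformation from the nilpotent group generated by the $e_i^-$, $i\ne c$, brings $D+q-e$ to the form $D-e+\sum w^ay_a$. This defines the Miura map $w=\mu(q)$, in which $w^a$ is a differential polynomial of weight $d_a$. The map $\mu$ takes the modified hierarchy to the \emph{Drinfeld--Sokolov hierarchy} of the pair $(X_N^{(r)},c)$, and it takes $D$ to a local Hamiltonian structure $\cP_c$.

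The vertex $c$ is \emph{special} if $\m=\g$. This means that $r=1$ and that $c$ is the affine vertex, up to a symmetry of the diagram. In this case \cite{DS} provides a second, linearly independent, local Hamiltonian structure $\cP_c'$.

\begin{theorem}\label{t2}
Let $X_N^{(r)}$ be any affine Dynkin diagram.

{\rm(i)} The modified hierarchy has a weakly nonlocal recursion operator $R$ of order $h$ such that its rational recursion operators are precisely the rational functions of $R$. Its local Noether operators are the constant multiples of $D$.

{\rm(ii)} The local Noether operators of the Drinfeld--Sokolov hierarchy of $(X_N^{(r)},c)$ are spanned by $\cP_c$ and $\cP_c'$ if $c$ is special, and by $\cP_c$ alone otherwise. In particular, no hierarchy of twisted type has two independent local Hamiltonian structures.
\end{theorem}

Both proofs rest on three lemmas. For an operator $X$ over $\A$, let $X^{(d)}$ be its part of degree $d$ in the variables $w^i_s$. The \emph{symbol} of $X^{(0)}$ is obtained by replacing $D$ with $\xi$. If the $(i,k)$ entry of $X^{(1)}$ is $\sum_{j,s,p} c_{jsp}w^j_sD^p$, the \emph{symbols} of $X^{(1)}$ are
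\[
\varphi^i_{jk}(\eta,\xi)=\sum_{s,p}c_{jsp}\eta^s\xi^p\in\mathbb{C}[\eta]((\xi^{-1})).
\]
Composing $X^{(1)}$ with $D$ on the left multiplies these symbols by $\xi+\eta$. Composing on the right multiplies them by $\xi$.

\begin{lemma}\label{poles}
Let $X$ be a rational operator over $\A$. Then the symbol of $X^{(0)}$ is rational. If a symbol $\varphi=\varphi^i_{jk}$ of $X^{(1)}$ is the expansion of a rational function, then this function has no pole along a line $\xi=\kappa\eta$ with $\kappa\ne0,-1$.
\end{lemma}

\begin{proof}
For $b=\sum_{l=0}^pb_lD^l$, locality of $bX$ means that $\sum b_l(D^lX)_-=0$. This is a linear algebraic system for the $b_l$ with coefficients in $\A$. If it has a nonzero solution on an open set, then all its minors of size $p+1$ vanish identically. It then has a nonzero polynomial solution, and also a nonzero numerical solution at every point of the jet space.

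Take $b$ polynomial, and let $b_*\neq0$ be its part of lowest degree. Then $b_*X^{(0)}$ is local. Evaluating the coefficients of $b_*$ at a generic point shows that the symbol of $X^{(0)}$ is rational. Hence $X-X^{(0)}$ is rational, and taking parts of lowest degree once more shows that $X^{(1)}$ is rational. Let $p$ be the order of a nonzero $b$ for which $bX^{(1)}$ is local.

Suppose that $\varphi$ has a pole along $\xi=\kappa\eta$, where $\kappa\neq0,-1$. Choose generic numbers $\eta_0,\dots,\eta_p$. Then $\varphi(\eta_a,\cdot)$ has a pole at $\kappa\eta_a$. Since $\kappa\ne0$, the functions $\varphi(\eta_{a'},\cdot)$ with $a'\ne a$ are regular there.

Consider the point of the jet space at which $w^j_s=\sum_a\eta_a^s$ for all $s$ and all other variables vanish. At this point the $(i,k)$ entry of $D^lX^{(1)}$ becomes $\sum_a(\xi+\eta_a)^l\varphi(\eta_a,\xi)$. So there is a nonzero polynomial $\beta$ of degree at most $p$ such that
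\[
\sum_{a=0}^p\beta(\xi+\eta_a)\,\varphi(\eta_a,\xi)
\]
is a polynomial in $\xi$. This forces $\beta$ to vanish at the $p+1$ distinct points $(\kappa+1)\eta_a$, a contradiction.
\end{proof}

Call a family of systems $w_t=F$, $F\in\A^n$, \emph{admissible} if the following conditions hold.
\begin{itemize}
\item Each member has the form $F^i=\lambda_iw^i_m+(\text{nonlinear terms of order}<m)$, where $m$ and the constants $\lambda_i$ depend on the member.
\item For each $i$, some member has $m\ge2$ and $\lambda_i\ne0$.
\item For each $i\ne k$, some member has $\lambda_i\ne\lambda_k$.
\end{itemize}

\begin{lemma}\label{unique}
Any recursion operator $\Phi$ of an admissible family has coefficients in $\A$. Moreover, $\Phi^{(0)}=\diag(\psi_1(D),\dots,\psi_n(D))$, and $\Phi$ is determined by $\Phi^{(0)}$.
\end{lemma}

\begin{proof}
Assume inductively that the coefficients $\Phi_{p'}$ with $p'>p$ are polynomial. The coefficient of $D^{p+m}$ in $\partial_F\Phi=[\ell_F,\Phi]$ shows that $(\lambda_i-\lambda_k)(\Phi_p)_{ik}\in\A$. Hence the off-diagonal part of $\Phi_p$ is polynomial.

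Let $\Phi'$ consist of this part, multiplied by $D^p$, and of all the higher terms of $\Phi$. For $m\ge2$, the $(i,i)$ entry of the coefficient of $D^{p+m-1}$ gives
\[
m\lambda_iD\bigl((\Phi_p)_{ii}\bigr)=\rho,
\]
where $\rho\in\A$ is the same entry of the same coefficient of $\partial_F\Phi'-[\ell_F,\Phi']$. The polynomial $\rho$ has no constant term, because the commutator of the diagonal operator $\ell_F^{(0)}$ with $\Phi'^{(0)}$ has zero diagonal. Its variational derivative vanishes, so $\rho\in D\A$. Thus $(\Phi_p)_{ii}\in\A$, which completes the induction.

In degree zero the equation reads $[\ell_F^{(0)},\Phi^{(0)}]=0$, so $\Phi^{(0)}$ is diagonal. Finally, suppose that $\Phi\neq 0$ and that its lowest nonzero part is $\Phi^{(d)}$ with $d\geq 1$. In the $(i,k)$ entry of $\Phi^{(d)}$, replace $w^{j_1}_{s_1}\cdots w^{j_d}_{s_d}D^p$ by $\eta_1^{s_1}\cdots\eta_d^{s_d}\xi^p$, symmetrized over equal indices $j_a$. The equation in degree $d$ says that the resulting series is annihilated by
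\[
\lambda_i(\xi+\eta_1+\dots+\eta_d)^m-\lambda_k\xi^m-\sum_a\lambda_{j_a}\eta_a^m .
\]
By admissibility this polynomial is nonzero for some member of the family. So $\Phi^{(d)}=0$, a contradiction.
\end{proof}

For a member $F$ of the family, denote the symbols of $\ell_F^{(1)}$ by $a^i_{jk}(\eta,\xi)$, and put
\[
\Delta^i_{jk}(\eta,\xi)=\lambda_i(\xi+\eta)^m-\lambda_j\eta^m-\lambda_k\xi^m .
\]

\begin{lemma}\label{res}
Let $\Phi$ be a rational recursion operator of an admissible family. Then the $\psi_i$ are rational. Suppose that, for some member of the family,
\[
\Delta^i_{jk}(\eta_0,\xi_0)=0,\qquad a^i_{jk}(\eta_0,\xi_0)\ne0,\qquad \xi_0\eta_0(\xi_0+\eta_0)\neq0.
\]
Then $\psi_i((\xi_0+\eta_0)s)=\psi_k(\xi_0s)$ identically in $s$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{poles}. In terms of the symbols of $\Phi^{(1)}$, the equation $\partial_F\Phi=[\ell_F,\Phi]$ in degree one is
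\[
\Delta^i_{jk}\,\varphi^i_{jk}=a^i_{jk}\,\bigl(\psi_i(\xi+\eta)-\psi_k(\xi)\bigr).
\]
If $\Delta^i_{jk}\equiv0$, we are done. Otherwise $\varphi^i_{jk}$ is rational, and by Lemma~\ref{poles} it has no pole along the line $(\eta,\xi)=(\eta_0s,\xi_0s)$. The left-hand side therefore vanishes on this line, while $a^i_{jk}$ does not vanish identically on it.
\end{proof}

We shall also use two standard facts about weakly nonlocal operators. First, if $X$ and $Y$ are local, then
\begin{equation}\label{tail}
(XaD^{-1}b^TY)_-=X(a)D^{-1}(Y^*(b))^T .
\end{equation}
Second, if the $a_i$ are linearly independent over $\mathbb{C}$, then $\sum a_iD^{-1}b_i^T$ vanishes only when all $b_i$ do. To see this, expand the components of the $b_i$ in a basis of their span and use the nonvanishing of the Wronskian of that basis.

\begin{proof}[Proof of Theorem \ref{t1}]
The system \eqref{sys} by itself is admissible, with $m=5$, $\lambda_1=-\frac53$ and $\lambda_2=15$. The quadratic terms of its first equation give
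\begin{align*}
a^1_{11}&=5(\xi+\eta)(2\xi^2+3\xi\eta+2\eta^2),\\
a^1_{22}&=-5(\xi+\eta)(2\xi^2+\xi\eta+2\eta^2),
\end{align*}
while
\begin{align*}
\Delta^1_{11}&=-\tfrac{25}3\,\xi\eta(\xi+\eta)(\xi^2+\xi\eta+\eta^2),\\
\Delta^1_{22}&=-\tfrac{25}3\,(\xi+\eta)(2\xi^2+\xi\eta+2\eta^2)(\xi^2-\xi\eta+\eta^2).
\end{align*}

Let $\Phi$ be a rational recursion operator, and put $\omega=e^{\pi i/3}$. Lemma~\ref{res} applies to the first pair of polynomials at $(\eta_0,\xi_0)=(\omega^2,1)$. Since $1+\omega^2=\omega$, it gives $\psi_1(\omega s)=\psi_1(s)$, so $\psi_1(s)=f(s^6)$ with $f$ rational. The lemma applies to the second pair at $(\eta_0,\xi_0)=(\omega,1)$ and gives
\[
\psi_2(s)=\psi_1((1+\omega)s)=f(-27s^6).
\]
The leading term of $\cR$ is $\cR^{(0)}=\diag(D^6,-27D^6)$. Thus $f(\cR)$ is a well-defined rational recursion operator with the same degree-zero part as $\Phi$, and $\Phi=f(\cR)$ by Lemma~\ref{unique}.

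If $B$ is Noether and $J$ is inverse Noether, then $B\cP^{-1}$ and $\cP J$ are recursion operators. By Lemma~\ref{unique} they have polynomial coefficients, and hence so do $B$ and $J$. If $B$ and $J$ are rational, then so are $B\cP^{-1}$ and $\cP J$. Since $\cP^{-1}=-\cS\cR^{-1}$, the first assertion follows.

Next put $u=\frac56\nu$, where $\nu$ is a constant, and $v=0$. The operators $\cP$, $\cS$ and $\cR$ become diagonal with constant coefficients. Their $(1,1)$ entries have the symbols
\[
\xi(\xi^2-\nu),\qquad-\xi^{-1}(\xi^2-\nu)(\xi^2-4\nu),\qquad(\xi^2-\nu)^2(\xi^2-4\nu).
\]
After this substitution, the symbol of a weakly nonlocal operator has no pole at any $\xi\ne0$. If $f$ has a pole at $z_0\ne0$, take $\nu=0$ and $\xi^6=z_0$. If $f$ has a pole at $0$, take $\nu=\xi=1$. In both cases the symbols of $f(\cR)$, $f(\cR)\cP$ and $\cS f(\cR)$ all have a pole at the chosen $\xi$. So weak nonlocality forces $f$ to be a polynomial.

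Let $Q_1=(u_1,v_1)^T$, and let $Q_2$ be the right-hand side of \eqref{sys}. We have $\cP\gamma_\alpha=-\frac35Q_\alpha$, so by \eqref{tail}
\begin{align*}
\cR_-&=\tfrac{18}{25}\bigl(Q_1D^{-1}\gamma_2^T+Q_2D^{-1}\gamma_1^T\bigr),\\
(\cR\cP)_-&=\tfrac{54}{125}\bigl(Q_1D^{-1}Q_2^T+Q_2D^{-1}Q_1^T\bigr).
\end{align*}
It is shown in \cite{V}, using \cite{S}, that the symmetries $Q_{\alpha,j}=\cR^j(Q_\alpha)$ are local and that all $\gamma_\beta^TQ_{\alpha,j}$ are total derivatives. Taking zero integration constants, we find that the linear part of $Q_{\alpha,j}$ is obtained by applying $(\cR^{(0)})^j$ to that of $Q_\alpha$. Hence the $Q_{\alpha,j}$ are linearly independent.

Using \eqref{tail} and the identity $D^{-1}\rho_xD^{-1}=\rho D^{-1}-D^{-1}\rho$, we obtain by induction on $k\geq1$
\[
(\cR^k\cP)_-=\sum_{\alpha=1}^2\sum_{j=0}^{k-1}Q_{\alpha,j}D^{-1}b_{\alpha,j,k}^T,\qquad b_{\alpha,j,k}\in\A^2,\quad b_{1,k-1,k}=\tfrac{54}{125}Q_2 .
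\]
The same induction shows that $\cR^k$ is weakly nonlocal with left factors $Q_{\alpha,j}$, so $\cS\cR^k$ is weakly nonlocal too. Thus every polynomial $f$ gives weakly nonlocal operators.

If $f$ has degree $k\ge1$, the factor accompanying $Q_{1,k-1}$ in $(f(\cR)\cP)_-$ is nonzero. So $f(\cR)\cP$ is not local, and consequently neither is $f(\cR)$. Finally, if $\cS f(\cR)$ is local, then so is $\cP\cS f(\cR)\cP=-\cR f(\cR)\cP$. Hence $zf(z)$ is constant, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1: linear terms.} Let $\alpha$ run over the roots of $\g$ with respect to $\ft$. We have $(\sigma\alpha)(\Lambda)=\zeta^{-1}\alpha(\Lambda)\ne0$, so every $\sigma$-orbit $[\alpha]$ has $h$ elements. We can therefore choose root vectors with $\sigma E_\alpha=E_{\sigma\alpha}$. The sums $b_\alpha=\sum_{\alpha'\in[\alpha]}E_{\alpha'}$, one for each orbit, form a basis of $\h$. In particular,
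\begin{equation}\label{count}
nh=\dim\g-N .
\end{equation}
We use the coordinates of $q$ in this basis and label them by orbits.

Write $[L,V^\tau]=0$ as $(D-z\ad\Lambda)V^\tau=[V^\tau,q]$. For $q=b_\alpha e^{\xi x}$, the part of $V^\tau$ linear in $q$ is
\begin{equation}\label{lin}
e^{\xi x}\sum_{\alpha'\in[\alpha]}\frac{\alpha'(\tau)}{\xi-z\alpha'(\Lambda)}E_{\alpha'},
\end{equation}
expanded in powers of $z^{-1}$. Hence the linear part of $F_{m,\tau}$ is diagonal, with
\[
\lambda_{[\alpha]}=\alpha(\tau)/\alpha(\Lambda)^m .
\]
By homogeneity, the nonlinear terms of $F_{m,\tau}$ have order less than $m$.

For $m=h+1$ and $\tau=\Lambda$, all the $\lambda_{[\alpha]}=\alpha(\Lambda)^{-h}$ are nonzero. Suppose that $\lambda_{[\alpha]}=\lambda_{[\beta]}$ for all flows. Then $\alpha(\Lambda)^h=\beta(\Lambda)^h$, so after moving $\beta$ within its orbit we have $\alpha(\Lambda)=\beta(\Lambda)$. It follows that $\alpha(\tau)=\beta(\tau)$ for all $\tau$, that is, $\alpha=\beta$. The modified hierarchy is therefore admissible.

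\smallskip
\emph{Step 2: the operator $R$.} Recursion operators have been obtained from Lax representations in many cases, see e.g.\ \cite{G,GKS}. We need a uniform construction that also gives the nonlocal terms of all powers.

Let $\cL=D+\ad q-z\ad\Lambda$. By \eqref{dress}, $\cL$ is conjugate by $e^{\ad U}$ to the direct sum of $D$ on $\ft$ and $D-z\ad\Lambda+\ad\theta$ on $\ft^\perp$. The inverse of the second summand is a series in $z^{-1}$ whose coefficients are local operators. Thus $\cL$ has an inverse $G$, which is a series in $z^{-1}$, and
\begin{equation}\label{Gtail}
G_-=\sum_\tau V^\tau D^{-1}(V^{\tau^*})^T .
\end{equation}
Here $\tau$ runs over a basis of $\ft$ consisting of eigenvectors of $\sigma$, and $\tau^*$ runs over the dual basis. Let $\iota:\h\to\g$ be the inclusion and $\pi=\iota^*$ the orthogonal projection, and put $\Omega=\pi G\iota$.

For a flow $F=F_{m,\tau}$, set $W=\sum_{i\le m}V_i^\tau z^{m-i}$. Then $\iota F=-\cL(W)$, and so $\partial_FG=[\ad W,G]$. Taking the Fr\'echet derivative of $\iota F=-\cL(W)$, and then the adjoint, we get
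\[
(\ad W)\iota=\iota\ell_F+\cL\ell_W,\qquad \pi\ad W=-\ell_F^*\pi+\ell_W^*\cL .
\]
Consequently,
\[
\partial_F\Omega+\ell_F^*\Omega+\Omega\ell_F=\ell_W^*\iota-\pi\ell_W .
\]
The right-hand side is a polynomial in $z$. For $k\ge1$, the coefficient $\Omega_k$ of $z^{-kh}$ in $\Omega$ is therefore an inverse Noether operator. It is homogeneous of weight $kh-1$, and it is weakly nonlocal by \eqref{Gtail}.

On $\h\subset\ft^\perp$ we have $G^{(0)}=-\sum_{l\geq1}D^{l-1}(z\ad\Lambda)^{-l}$. Hence $-D\Omega_k$ is a weakly nonlocal recursion operator with leading term
\[
(-D\Omega_k)^{(0)}=\diag\bigl((D/\alpha(\Lambda))^{kh}\bigr).
\]
Put $R=-D\Omega_1$. Lemma~\ref{unique} gives $R^k=-D\Omega_k$, and from \eqref{tail} and \eqref{Gtail} we obtain
\begin{equation}\label{Rtail}
(R^kD)_-=\sum_{m=1}^{kh-1}\ \sum_{\tau\in\g_m}F_{m,\tau}D^{-1}F_{kh-m,\tau^*}^T,\qquad k\ge1,
\end{equation}
where $\tau$ again runs over the chosen basis of $\ft$. The sum is not empty, since $\Lambda\in\ft\cap\g_1$.

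\smallskip
\emph{Step 3: all rational recursion operators.} Let $\Phi$ be one, and put $\chi_\alpha(s)=\psi_{[\alpha]}(\alpha(\Lambda)s)$. We claim that
\begin{equation}\label{fuse}
\chi_\alpha=\chi_\gamma=\chi_\beta\quad\text{whenever $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are roots.}
\end{equation}
(Such triples also appear in Dorey's fusing rule for affine Toda theories \cite{Do}.)

Take $\xi_0=\alpha(\Lambda)$ and $\eta_0=\beta(\Lambda)$, so that $\xi_0+\eta_0=\gamma(\Lambda)\ne0$. For every flow,
\[
\Delta^{[\gamma]}_{[\beta][\alpha]}(\eta_0,\xi_0)=\gamma(\tau)-\beta(\tau)-\alpha(\tau)=0 .
\]
The number $a^{[\gamma]}_{[\beta][\alpha]}(\eta_0,\xi_0)$ is the $E_\gamma$-component of the cross term in the quadratic part of $F_{m,\tau}$, evaluated at $q=b_\alpha e^{\xi_0x}+b_\beta e^{\eta_0x}$. Substitute \eqref{lin} into the equation for $V^\tau$. We find that this number is the coefficient of $z^{-m}$ in the expansion at infinity of
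\[
\frac1{z-1}\sum N_{\alpha'\beta'}\left(\frac{\alpha'(\tau)}{\alpha(\Lambda)-z\alpha'(\Lambda)}-\frac{\beta'(\tau)}{\beta(\Lambda)-z\beta'(\Lambda)}\right).
\]
The sum is over $\alpha'\in[\alpha]$ and $\beta'\in[\beta]$ with $\alpha'+\beta'=\gamma$, and $[E_{\alpha'},E_{\beta'}]=N_{\alpha'\beta'}E_\gamma$.

All poles of this function are $h$-th roots of unity. Each term with $(\alpha',\beta')\ne(\alpha,\beta)$ has $\alpha'\ne\alpha$ and $\beta'\ne\beta$, so its poles are simple. For fixed $\tau$ and $m\to\infty$, the coefficient of $z^{-m}$ therefore equals
\[
-(m-1)N_{\alpha\beta}\left(\frac{\alpha(\tau)}{\alpha(\Lambda)}-\frac{\beta(\tau)}{\beta(\Lambda)}\right)+O(1).
\]
We have $N_{\alpha\beta}\neq0$. The roots $\alpha$ and $\beta$ are not proportional, so the bracket is nonzero for some eigenvector $\tau\in\ft$ of $\sigma$. For large $m$ with $\tau\in\g_m$, Lemma~\ref{res} now gives $\chi_\gamma=\chi_\alpha$. Interchanging $\alpha$ and $\beta$ completes the proof of \eqref{fuse}.

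Suppose that $N\ge2$. If two roots are neither orthogonal nor proportional, then their sum or their difference is a root, so they have the same $\chi$ by \eqref{fuse}. Every root $\alpha$ has such a neighbour, and it is also a neighbour of $-\alpha$. As the root system is irreducible, all the $\chi_\alpha$ coincide with a single rational function $\chi$. From $\chi_{\sigma\alpha}(s)=\chi_\alpha(\zeta^{-1}s)$ we get $\chi(s)=f(s^h)$ with $f$ rational. Thus $\Phi^{(0)}=f(R)^{(0)}$, and $\Phi=f(R)$ by Lemma~\ref{unique}.

If $N=1$, we have the mKdV hierarchy. After rescaling $q$, Lemma~\ref{unique} shows that $R$ is proportional to the classical recursion operator $D^2-4DqD^{-1}q$. Write $\Phi^{(0)}=f_0(R^{(0)})+Df_1(R^{(0)})$ with $f_0$ and $f_1$ rational. If $f_1\ne0$, then $Y=(\Phi-f_0(R))f_1(R)^{-1}$ is a rational recursion operator with $Y^{(0)}=D$. Hence $Y^2=D^2-4DqD^{-1}q$. Applying Lemma~\ref{poles} to $Y$ in the variable $q-1$, we conclude that $\xi^2-4$ is the square of a rational function, which is false. So $\Phi=f_0(R)$ in this case too.

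\smallskip
\emph{Step 4: local Noether operators.} Use coordinates $q=\sum q^a(\ad e)^{d_a-1}y_a$. For $l\geq1$, the linearized gauge transformations identify $\rho\,(\ad e)^ly_a$ with $(D\rho)(\ad e)^{l-1}y_a$. Hence
\[
w^a=q^a_{d_a-1}+(\text{nonlinear terms of weight }d_a).
\]
It follows by induction on the weight that the $w^a_s$, together with the $q^a_s$ for $s<d_a-1$, are global polynomial coordinates on the jet space of $q$. In particular, an operator in the variables $w$ is determined by its pull-back under $\mu$.

The Fr\'echet derivative of $\mu$ has the form
\[
M=\diag(D^{d_a-1})\,(1+\text{terms of negative order}),
\]
so $M$ and $M^*$ have rational inverses over $\A$. To cover the modified hierarchy at the same time, we also allow $\mu=\mathrm{id}$, $d_a=1$ and $\m=\h$.

Let $B$ be the pull-back of a local Noether operator. If $\mu$ takes $F$ to $\tilde F$, then $\ell_{\tilde F}M=\partial_FM+M\ell_F$. So $\Phi=M^{-1}B(M^*)^{-1}D^{-1}$ is a recursion operator of the modified hierarchy. By Lemma~\ref{unique}, $\Phi$ has polynomial coefficients, and hence so does $B$. Therefore $\Phi$ is rational.

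Split $B$ into finitely many local operators whose $(a,b)$ entries have weight $d_a+d_b-1+\kappa$, one for each $\kappa$. They correspond to the components of $\Phi$ of weight $\kappa$, which are recursion operators because the flows are homogeneous. By Step 3, each nonzero component of $\Phi$ is a multiple of an integer power of $R$. Thus $B$ is a linear combination of those operators
\[
B_k=MR^kDM^*,\qquad k\in\mathbb{Z},
\]
that are local. The operator $B_0$ is the pull-back of $\cP_c$, or $D$ in the modified case.

Let $k\ge1$. By \eqref{tail} and \eqref{Rtail},
\[
(B_k)_-=\sum_{m,\tau} M(F_{m,\tau})D^{-1}M(F_{kh-m,\tau^*})^T .
\]
The vectors $M(F_{m,\tau})$ are linearly independent, since their linear parts are so by Step 1. Hence $B_k$ is not local.

Let $k\le-1$. Since $\sum(2d_a-1)=\dim\m$, the determinant of the symbol of $B_k^{(0)}$ is a nonzero multiple of $\xi^{\dim\m+knh}$. If $B_k$ is local, this determinant is a polynomial, and \eqref{count} gives
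\begin{equation}\label{ineq}
\dim\m\ge|k|\,nh=|k|(\dim\g-N).
\end{equation}
This is impossible for $\m=\h$, which completes the proof of (i). It is also impossible for $k\le-2$, because $\dim\g\ge3N$.

It remains to consider $k=-1$ with $\m$ semisimple. Suppose that $\m\ne\g$, and let $\mathfrak{p}\ne0$ be an $\m$-invariant complement to $\m$ in $\g$. The kernel of the action of $\m$ on $\mathfrak{p}$ is a proper ideal of $\g$, so it is zero. The weights of $\h$ in $\mathfrak{p}$ therefore span $\h^*$. They come in opposite pairs, as do the weights in $\g$ and in $\m$, so there are at least $2n$ nonzero ones. Since $\h$ lies in a Cartan subalgebra of $\g$, the zero weight has multiplicity at least $N-n$ in $\mathfrak{p}$. Thus
\[
\dim\g-\dim\m\ge N+n>N,
\]
which contradicts \eqref{ineq}.

So only $B_0$ can be local if $c$ is not special, and only $B_0$ and $B_{-1}$ can be local if $c$ is special. The resulting bounds on the dimension are attained by $\cP_c$, and by $\cP_c$ and $\cP'_c$, respectively. This proves (ii).
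\end{proof}

Note that in Theorem~\ref{t2} it is enough to require invariance under a single flow $F$ of order at least two whose constants $\lambda_{[\alpha]}$ are nonzero and pairwise distinct. Indeed, such a flow is admissible by itself. If $\Phi$ is a recursion operator of $F$, and $F'$ is any other flow of the hierarchy, then $\partial_{F'}\Phi-[\ell_{F'},\Phi]$ is again a recursion operator of $F$. Its degree-zero part vanishes, so it is zero by Lemma~\ref{unique}.

Let us also stress that local operators have finite order throughout this paper. The framework of \cite{DLZ} also admits infinite series in a dispersion parameter, and it is pointed out there that the untwisted hierarchies with nonspecial vertices have a second Hamiltonian structure of that kind. Theorem~\ref{t2} shows that such a series never terminates. We do not address the existence of nonterminating series in the twisted case.

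\end{document}
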